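# Exact thermodynamics of the $N$-queens lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the lattice gas of $N$ queens on an $N\times N$ board, with unit energy per attacking pair, at every positive temperature. The partition function is determined up to a factor $1+o(1)$ by four coupled integral equations. We prove that the free energy is real analytic, that the energy has Gaussian fluctuations, and that the specific heat per queen converges to an explicit function $c(T)$. These results establish the convergence and the absence of a phase transition that were previously inferred from simulations. The free energy is also analytic in $e^{-1/2T}$ at $T=0$, and the specific heat is activated with half the excitation gap. The integral of $c(T)/T$ is exactly $1+\gamma$, where $\gamma$ is Simkin's constant. Finally, the Metropolis dynamics relaxes in a bounded number of sweeps at each $T>0$.

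## I. INTRODUCTION

The number $Q(N)$ of placements of $N$ non-attacking queens on an $N\times N$ board has been studied since the nineteenth century. Luria and Simkin [1] and Bowtell and Keevash [2] obtained lower bounds of the form $(cN)^N$. Simkin [3] then proved that $Q(N)^{1/N}/N\to e^{-\gamma}$, where $\gamma$ is the value of a convex optimization problem. Nobel, Agrawal and Boyd [4] showed that $1.9440007<\gamma<1.9440011$.

Allowing attacks at an energy cost turns the puzzle into a thermal system, an idea used for Monte Carlo counting in Refs. [5,6]. Liu, Liao and Wang [7] simulated this lattice gas up to $N=1024$. Their specific heat curves collapse onto one function with a finite peak, from which they inferred that there is no phase transition. Integrating the curves gave $\gamma=1.946\pm0.003$.

These conclusions are numerical, and to our knowledge the limiting curve has not been identified. Simkin's theorem concerns only $T=0$. Even a limit for the free energy at $T>0$ would not suffice, because convergence of convex functions does not control their second derivatives.

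Here we identify the curve and prove convergence to it, by finding the partition function together with its constant prefactor. We also derive the low-temperature law and bound the relaxation time of the algorithm used in Ref. [7].

Several tools come from earlier work. Our variational principle is a Bethe-type extension of Simkin's entropy. Concentration comes from the Bochner identity of Boudou, Caputo, Dai Pra and Posta [8], combined with positive definiteness as in Kondratiev, Kuna and Ohlerich [9]. Related ideas give rapid mixing for hard-core models [10,11] and analyticity for continuum gases [12]. We combine this with a Guerra-type interpolation [13] and Stein's method [14]. The prefactor has analogues for permanents [15] and toroidal semiqueens [16].

Section II states the results, and Sec. III solves the continuum equations. Section IV treats the finite board, Sec. V the thermodynamic integration, and Sec. VI the dynamics. Section VII lists what remains open.

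## II. MODEL AND MAIN RESULTS

A *line* is one of the $6N-2$ rows, columns and diagonals. If line $\ell$ carries $n_\ell$ queens, then
$$
E=\sum_\ell\binom{n_\ell}{2},\qquad Z_N(\beta)=\sum_{\eta}x^{E(\eta)},\qquad x=e^{-\beta},\quad \beta=1/T .
$$
The sum runs over sets $\eta$ of $N$ cells, and $C_v=\beta^2\operatorname{Var}E$.

An isolated line with activity $\theta\ge0$ has partition function and occupation law
$$
g(\theta)=\sum_{n\ge0}x^{\binom n2}\frac{\theta^n}{n!},\qquad
\pi_\theta(n)=\frac{x^{\binom n2}\theta^n}{n!\,g(\theta)} .
$$
Write $\pi_\theta[\cdot]$ for its expectation, and set
$$
m(\theta)=\pi_\theta[n],\qquad \xi(\theta)=\pi_\theta[x^n]=g'/g,\qquad q(\theta)=-\xi'/\xi^2 .
$$

Rescale the board to $\square=[-\frac12,\frac12]^2$. The four families of lines are the level sets of $p_1=X$, $p_2=Y$, $p_3=X+Y$ and $p_4=X-Y$. Let $P_i\rho$ be the marginal density of $\rho$ along $p_i$. We also regard a function on the range of $p_i$ as a function on $\square$. Unmarked integrals are over that range.

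The unknowns are $\lambda>0$ and four functions $\theta_i\ge0$. With $m_i=m(\theta_i)$, and likewise $\xi_i$ and $q_i$, the equations are
$$
\rho=\lambda\,\xi_1\xi_2\xi_3\xi_4,\qquad P_i\rho=m_i\quad(i=1,\dots,4), \tag{1}
$$
together with the normalization $\int_\square\rho=1$. Define
$$
\phi(\beta)=-3-\ln\lambda+\sum_i\int\ln g(\theta_i),\qquad
u(\beta)=\sum_i\int\pi_{\theta_i}\!\left[\tbinom n2\right]. \tag{2}
$$

The prefactor involves the operator
$$
(Kv)_i=P_i\Big(\rho\sum_{j\ne i}v_j\Big)
$$
and its restriction $K'$ to the two diagonal families $i,j\in\{3,4\}$. Let $q$ act by multiplication, let $\det_2$ be the regularized Fredholm determinant, and let $e_k(q)$ be the elementary symmetric polynomials in $q_1,\dots,q_4$. Put
$$
D=\frac{\exp\{-\frac12\int_\square\rho^2[1-e_1(q)+e_2(q)]\}}{\sqrt{\det_2(I+Kq)\,\det_2(I+K'q)}},\qquad
\sigma^2=\int_\square\rho-\big(m,\,q(I+Kq)^{-1}m\big). \tag{3}
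$$

**Theorem 1.** *For every $0<\beta<\infty$, Eq. (1) has a unique bounded normalized solution. The function $\phi$ is real analytic, with $\phi'=-u$ and $\phi''>0$. Uniformly on compact subsets of $(0,\infty)$,*
$$
Z_N(\beta)=\Big(\frac{D}{\sigma}+o(1)\Big)\frac{\big(Ne^{\phi(\beta)}\big)^N}{\sqrt{2\pi N}} . \tag{4}
$$
*The variable $(E-Nu)/\sqrt N$ converges, with all its moments, to a centered Gaussian of variance $\phi''$. For every $T_0>0$,*
$$
C_v/N\longrightarrow c(T):=\beta^2\phi''(\beta)\qquad\text{uniformly for }T\ge T_0 .
$$

**Theorem 2.** *As a function of $y=e^{-\beta/2}$, $\phi$ extends analytically to $y=0$. With the constant $A\ge1$ of Eq. (11),*
$$
\phi=-\gamma+2\sqrt{2A}\,y+O(y^2),\qquad
c(T)=\sqrt{A/2}\;\frac{e^{-1/2T}}{T^2}\big[1+O(e^{-1/2T})\big]. \tag{5}
$$
*Moreover,*
$$
\int_0^\infty c(T)\,\frac{dT}{T}=1+\gamma,\qquad
\lim_{N\to\infty}\int_0^\infty\Big|\frac{C_v}{N}-c(T)\Big|\frac{dT}{T}=0 . \tag{6}
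$$

The dynamics of Ref. [7] proposes moving a uniformly chosen queen to a uniformly chosen vacancy and accepts by the Metropolis rule. A sweep is $N$ proposals.

**Theorem 3.** *If $N\ge32e^{5\beta}$, the inverse spectral gap of this dynamics is at most $4e^{4\beta}$ sweeps.*

Below, $C$ and $c_0$ denote positive constants that may change from line to line.

## III. ANALYTICAL SOLUTION IN THE CONTINUUM

### A. Existence and analyticity

From $g'(\theta)=g(x\theta)$ we obtain
$$
m=\theta\xi,\qquad q=1-\frac{x\,\pi_\theta[x^{2n}]}{\xi^2},\qquad
\theta m'=\operatorname{Var}_\theta n=m(1-qm). \tag{7}
$$
Since $x^n$ decreases in $n$, $\xi$ decreases in $\theta$. Thus $0\le q\le1$. Also $m$ is strictly increasing, and $1-qm$ is bounded away from zero for bounded $\theta$. We will use $\xi\ge x^m$, which is Jensen's inequality, and $\xi\ge\pi_\theta(0)\ge\max(1-m,e^{-\theta})$.

**Lemma 1.** *Let $K$ be a symmetric operator with bounded kernel on a finite measure space, and let $0\le q\le1$. Suppose $K+\tilde m\succeq0$ for a function $\tilde m\ge0$ with $1-q\tilde m\ge c_0$. Then for $0\le t\le1$, $I+tKq$ is invertible on $L^\infty$. The bound on its inverse depends only on $c_0$, the kernel bound and the total mass.*

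*Proof.* The operator $M=I+t\sqrt qK\sqrt q$ satisfies $M\succeq c_0$. The unique solution of $v+tKqv=f$ is $v=f-tK\sqrt q\,M^{-1}\sqrt q\,f$, and $K$ maps $L^2$ boundedly into $L^\infty$. ∎

We first fix $\lambda$ and drop the normalization. Equation (1) reads
$$
\theta_i=\lambda P_i\Big(\prod_{j\ne i}\xi_j\Big),
$$
so $0\le\theta_i\le\lambda$. On Lipschitz functions, the right side is analytic in $(\theta,\lambda,x)$ for $0<x<1$, near any nonnegative $\theta$. In the variables $v_i=\xi_i\,\delta\theta_i$, the linearized equation has operator $I+Kq$. Lemma 1 applies with $\tilde m=m$, because
$$
\big(v,(m+K)v\big)=\int_\square\rho\Big(\sum_iv_i\Big)^2\ge0 .
$$

Each term of $Kv$ integrates $\rho v_j$ over an interval with Lipschitz endpoints. Hence $\|Kv\|_{\rm Lip}\le C(1+\|\theta\|_{\rm Lip})\|v\|_\infty$, and $I+Kq$ is also invertible on Lipschitz functions.

The implicit function theorem now continues the solution $\theta=0$ from $\lambda=0$. The branch stays nonnegative because $\xi>0$. Along it, $(I+Kq)\,\xi\partial_\lambda\theta=m/\lambda$. Therefore $\|\partial_\lambda\theta\|_{\rm Lip}\le C(1+\|\theta\|_{\rm Lip})$ on bounded $\lambda$ intervals, and Gronwall's inequality extends the branch to all $\lambda$.

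Two bounded solutions with the same $\lambda$ satisfy
$$
\int_\square(\rho-\tilde\rho)(\ln\rho-\ln\tilde\rho)=\sum_i\int(m_i-\tilde m_i)(\ln\xi_i-\ln\tilde\xi_i)\le0 ,
$$
so they coincide. The solution is therefore unique, and it is analytic in $(\lambda,\beta)$ in the Lipschitz norm.

Define the pressure
$$
\psi(\lambda,\beta)=\lambda\int_\square\prod_i\xi_i+\sum_i\int[\ln g(\theta_i)-\theta_i\xi_i].
$$
By Eq. (1) this expression is stationary in $\theta$. It follows that $\lambda\partial_\lambda\psi=\bar n:=\int_\square\rho$ and $\partial_\beta\psi=-u$.

Let $v=(I+Kq)^{-1}m$ and $w=\lambda\partial_\lambda\ln\rho=1-\sum_iq_iv_i$. Then $\lambda\partial_\lambda\bar n=\int_\square\rho w=\sigma^2$. Differentiating Eq. (1) gives $P_i(\rho w)=(1-q_im_i)v_i$, and so
$$
\sigma^2=\int_\square\rho w^2+\sum_i\int q_i(1-q_im_i)v_i^2>0 .
$$
Jensen's inequality and $\xi\ge x^m$ give $\bar n\ge\lambda x^{4\bar n}$, so $\bar n$ increases from $0$ to $\infty$. Hence there is a unique analytic $\lambda(\beta)$ with $\bar n=1$. At that point $\phi=\psi-\ln\lambda$ and $\phi'=-u$.

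### B. Variational principle

Set
$$
s_\beta(m)=m\ln m-m+\inf_{\theta>0}[\ln g(\theta)-m\ln\theta],\qquad
\mathcal S_\beta(\tilde\rho)=1-\int_\square\tilde\rho\ln\tilde\rho+\sum_i\int s_\beta(P_i\tilde\rho).
$$
At $m=m(\theta)$ we have $s_\beta'=\ln\xi$, so $s_\beta$ is concave. Substitution gives $\mathcal S_\beta(\rho)=\phi$. Bounding $s_\beta$ by its tangent at $m_i$ gives, for every bounded probability density $\tilde\rho$,
$$
\mathcal S_\beta(\tilde\rho)\le\phi(\beta)-\int_\square\tilde\rho\ln(\tilde\rho/\rho). \tag{8}
$$
Thus $\phi=\max\mathcal S_\beta$.

Holding the maximizer fixed while varying $\beta$ gives $\phi''\ge\sum_i\int\partial_\beta^2s_\beta(m_i)$. The integrand is the variance of $\binom n2$ left after linear regression on $n$. It is positive wherever $m_i>0$, so $\phi''>0$.

### C. Ground-state limit

Rows and columns become singular as $y=\sqrt x\to0$. For $i=1,2$ we put $\theta_i=\tau_i/y$, and we set
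$$
\lambda=\hat\lambda/y^2,\qquad G(\tau)=y\,g(\tau/y)=\sum_{n\ge0}y^{(n-1)^2}\frac{\tau^n}{n!}.
$$
Then $\xi_i=yG'(\tau_i)/G(\tau_i)$ and $m_i=1+y\mu(\tau_i)$. Here $\mu$ is analytic in $y$ and equals $\tau/2-1/\tau$ at $y=0$. For $y>0$ the normalized equations are equivalent to
$$
\begin{aligned}
&P_i\rho-\int_\square\rho=y\Big[\mu(\tau_i)-\int\mu(\tau_i)\Big],\qquad \int\mu(\tau_i)=0\qquad(i=1,2),\\
&P_i\rho=m_i\quad(i=3,4),\qquad \int_\square\rho=1 .
\end{aligned}\tag{9}
$$
Also
$$
\phi=-3-\ln\hat\lambda+\sum_{i=1,2}\int\ln G(\tau_i)+\sum_{i=3,4}\int\ln g(\theta_i). \tag{10}
$$
In the new variables, $\rho$ and Eqs. (9) and (10) are analytic at $y=0$. It remains to find a nondegenerate solution there.

*Uniform bounds.* In this paragraph and the next two, constants are independent of $y$. Take $\rho^\circ=1-\epsilon\cos2\pi X\cos2\pi Y$. Its row and column marginals equal $1$. For small fixed $\epsilon$, its diagonal marginals are at most $1-2\delta$ for some $\delta>0$. Since $\int_\square\rho\ln\rho\ge0$ and $\int_\square\rho^\circ\ln\rho\le\int_\square\rho^\circ\ln\rho^\circ$,
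$$
\sum_i\int(m_i-P_i\rho^\circ)\ln\xi_i\ge-C .
$$
The terms $i=1,2$ are nonpositive, because $m_i$ has mean $1$ and $\xi$ decreases with $m$. For $i=3,4$ we have $m_i\ge1-\delta$ wherever $\xi_i\le\delta$, so the integrand is at most $C-\delta|\ln\xi_i|$. Hence $\int|\ln\xi_3|+\int|\ln\xi_4|\le C$.

Let $L_i=\int\ln\xi_i$. The same monotonicity gives $0\le\int_\square\rho\ln\rho\le\ln\lambda+L_1+L_2$. Jensen's inequality along a row then gives
$$
\theta_1\ge c_0\lambda e^{L_2}\ge c_0e^{-L_1}.
$$
By continuity, $\theta_1$ takes the value $\theta^\circ$ at which $m=1$. Thus $m(c_0e^{-L_1})\le1$, and $\xi=m/\theta$ yields $\xi_1\le Ce^{L_1}$. Likewise $\xi_2\le Ce^{L_2}$, so $\theta_1\le C\lambda e^{L_2}$. Therefore $\theta_1$, and by symmetry $\theta_2$, lies within a constant factor of $\theta^\circ$.

The number $\tau=y\theta^\circ$ solves $\sum_{n\ge2}(n-1)y^{(n-1)^2-1}\tau^n/n!=1$, so it lies in $[1,\sqrt2]$. It follows that $\tau_1$, $\tau_2$, $\hat\lambda$, $\xi_3$, $\xi_4$ and $\rho$ are bounded above and away from zero, and that $\theta_3,\theta_4\le C$.

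*A solution at $y=0$.* Index the solutions by $y$. The functional $\mathcal S$ increases with $y$, so for $y'<y$ Eq. (8) gives
$$
\int_\square\rho_{y'}\ln(\rho_{y'}/\rho_y)\le\phi|_y-\phi|_{y'} .
$$
Since $\phi$ is monotone and bounded, Pinsker's inequality shows that $\rho_y$ converges in $L^1$ as $y\to0$. By the uniform bounds, so do $\ln\rho_y$ and the functions $\theta_i$, $\ln\xi_i$ for $i=3,4$. At $y=0$ we have $\xi=1/(1+\theta)=1-m$. The limit therefore has the form
$$
\rho_0=a_1(X)\,a_2(Y)\,(1-m_3)(1-m_4),\qquad P_1\rho_0=P_2\rho_0=1,\quad P_3\rho_0=m_3,\quad P_4\rho_0=m_4,
$$
with all factors bounded above and away from zero.

Each of $1/a_1$, $1/a_2$, $\theta_3$, $\theta_4$ is a line integral of the other three factors. Approximating those factors in $L^1$ by continuous functions shows that these integrals are continuous. Take $\tau_i=\kappa_i/a_i$, with constants $\kappa_i>0$ chosen so that $\int\mu(\tau_i)=0$, and put $\hat\lambda=\kappa_1\kappa_2$. This solves Eq. (9) at $y=0$.

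*Nondegeneracy.* Linearize Eq. (9) at this solution, in spaces of continuous functions. Use $v_i=\delta\tau_i/\tau_i$ for $i=1,2$, use $v_i=\xi_i\delta\theta_i$ for $i=3,4$, and put $w=\delta\ln\hat\lambda-\sum_iv_i$. The linearization is an isomorphism plus a compact operator, so it suffices to show that it is injective.

A null vector satisfies $\int_\square\rho_0w=0$. It also satisfies $P_i(\rho_0w)=0$ for $i=1,2$ and $P_i(\rho_0w)=(1-m_i)v_i$ for $i=3,4$. Hence
$$
\int_\square\rho_0w^2=-\sum_{i=3,4}\int(1-m_i)v_i^2 .
$$
So $w=v_3=v_4=0$, and $v_1,v_2$ are constants. The remaining conditions $\int(\tau_i/2+1/\tau_i)v_i=0$ make these constants vanish.

The implicit function theorem gives a branch analytic in $y$ near $0$. By uniqueness it agrees with the solution of Sec. III A for small $y>0$. Thus $\phi$ is analytic at $y=0$.

By symmetry $\tau_1=\tau_2=\tau$, and Eq. (2) gives $u=y\int\tau+O(y^2)$. The condition $\int\tau/2=\int\tau^{-1}$ at $y=0$ gives $\int\tau=\sqrt{2A}$, where
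$$
A=\int a_1\int a_1^{-1}\ge1 . \tag{11}
$$
Since $u=\frac y2\partial_y\phi$, Eq. (5) follows once we show that $\phi|_{y=0}=-\gamma$.

Simkin [3] proved that $-\gamma$ is the maximum of
$$
\mathcal H(\tilde\rho)=-3-\int_\square\tilde\rho\ln\tilde\rho-\sum_{i=3,4}\int(1-P_i\tilde\rho)\ln(1-P_i\tilde\rho)
$$
over *queenons*. These are weak limits of step densities with uniform row and column marginals and with diagonal marginals at most $1$. Measures without a density have $\mathcal H=-\infty$.

The density $\rho_0$ is continuous and its diagonal marginals are strictly below $1$. Its averages over fine grids therefore exhibit it as a queenon. The tangent argument of Eq. (8) gives $\mathcal H(\tilde\rho)\le\mathcal H(\rho_0)-\int_\square\tilde\rho\ln(\tilde\rho/\rho_0)$, so $\rho_0$ is the maximizer. Substitution shows that $\mathcal H(\rho_0)$ equals Eq. (10) at $y=0$. This proves Eq. (5).

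## IV. FINITE-TEMPERATURE RESULTS

### A. Interpolation and concentration

Fix $\lambda$ and $\beta$, again without imposing the normalization. All estimates are uniform for $(\lambda,\beta)$ in compact subsets of $(0,\infty)^2$.

Identify each cell with its center in $\square$. Write $\theta_\ell,\xi_\ell,m_\ell,q_\ell,\pi_\ell$ for the continuum values on line $\ell$. Put $z=\lambda/N$ and $\rho_c=z\prod_{\ell\ni c}\xi_\ell$. Lipschitz continuity gives
$$
\sum_{c\in\ell}\rho_c=m_\ell+O(N^{-1}). \tag{12}
$$
Let $\mathsf K_{\ell k}=\rho_c$ if the distinct lines $\ell,k$ meet in a cell $c$, and let $\mathsf K_{\ell k}=0$ otherwise. Give each line mass $1/N$. For large $N$, Lemma 1 then applies to $\mathsf K$ with $\tilde m_\ell=\sum_{c\in\ell}\rho_c$.

We interpolate between independent lines and the board. For $0\le t\le1$, give each cell activity $a_c=tz$. Add to each line $\ell$ a set of $N^2$ auxiliary sites that lie on no other line, each with activity $a_s=(1-t)\theta_\ell/N^2$. A set $\eta$ of sites has weight $x^{E(\eta)}\prod_{s\in\eta}a_s$. Denote the partition function by $\Xi_t$ and averages by $\langle\cdot\rangle$. Then $\Xi_1$ is the grand partition function of the queens, and
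$$
\ln\Xi_0=\sum_\ell\ln g(\theta_\ell)+O(N^{-1}).
$$

Let $\eta_s$ be the occupation of site $s$, and put $r_s=a_s(1-\eta_s)\prod_{\ell\ni s}x^{n_\ell}$. Inserting a particle gives
$$
\langle\eta_sF(\eta)\rangle=\langle r_sF(\eta+s)\rangle . \tag{13}
$$
In particular $\langle\eta_s\rangle\le a_s$, and each $n_\ell$ has bounded moments.

We have $r_s(\eta+s')=(1-f_{ss'})\,r_s(\eta)$. Here $f_{ss}=1$, and for $s\ne s'$, $f_{ss'}$ is $1-x$ times the number of lines containing both sites. Thus $f$ is a multiple of a Gram matrix plus a diagonal matrix with entries at least $-3$. This gives the key inequality
$$
f\succeq-3I . \tag{14}
$$

Write $\nabla_sF=F(\eta+s)-F(\eta)$. Let $\mathcal L$ generate the reversible process with birth rates $r_s$ and unit death rates. Its Dirichlet form is $\mathcal E(F)=\langle\sum_sr_s(\nabla_sF)^2\rangle$. For $s\notin\eta$,
$$
-\nabla_s\mathcal LF=\nabla_sF+\sum_{s'\in\eta}(\nabla_s\nabla_{s'}F)(\eta-s')+\sum_{s'}r_{s'}\big[f_{ss'}\nabla_{s'}F-(1-f_{ss'})\nabla_s\nabla_{s'}F\big].
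$$
Multiply by $r_s\nabla_sF$, sum over $s$, average, and apply Eq. (13) to the middle term. The result is the Bochner identity [8,9]
$$
\langle(\mathcal LF)^2\rangle=\mathcal E(F)+\Big\langle\sum_{s,s'}r_sr_{s'}\big[f_{ss'}\nabla_sF\,\nabla_{s'}F+(1-f_{ss'})(\nabla_s\nabla_{s'}F)^2\big]\Big\rangle .
$$
By Eq. (14), the right side is at least $(1-3z)\mathcal E(F)$. Applying this to eigenfunctions gives, for $z\le1/6$,
$$
\operatorname{Var}F\le2\,\mathcal E(F). \tag{15}
$$

The fluctuating activity of line $\ell$ is
$$
\Theta_\ell=\sum_{s\in\ell}a_s\prod_{k\ni s,\,k\ne\ell}x^{n_k}\le\lambda .
$$
Two lines share at most one cell, so $|\nabla_s\Theta_\ell|\le4\lambda/N$. Also $\sum_sr_s=O(N)$. Applying Eq. (15) first to $\Theta_\ell$ and then to $(\Theta_\ell-\langle\Theta_\ell\rangle)^2$ yields
$$
\|\Theta_\ell-\langle\Theta_\ell\rangle\|_4=O(N^{-1/2}). \tag{16}
$$

### B. Correlations between lines

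Put $\delta_\ell=x^{n_\ell}/\xi_\ell-1$. This variable is centered under $\pi_\ell$.

**Lemma 2.** *Let $\Lambda$ be a set of at most five lines, and let $\chi_\ell$, $\ell\in\Lambda$, be bounded functions. The following estimates hold uniformly in $t$ and $\Lambda$.*

*(a) $\langle\prod_\Lambda\chi_\ell(n_\ell)\rangle=\prod_\Lambda\pi_\ell[\chi_\ell]+O(N^{-1/2})$.*

*(b) If $|\Lambda|\ge3$, every $\pi_\ell[\chi_\ell]$ vanishes, and no cell lies on all the lines, then this average is $O(N^{-3/2})$.*

*(c) If $\Lambda$ consists of three or four lines through a cell $c$, then $\langle\prod_\Lambda\delta_\ell\rangle=t\rho_c\prod_\Lambda(-q_\ell)+O(N^{-3/2})$.*

*Proof.* Condition on all sites that lie on no line of $\Lambda$. The remaining sites acquire effective activities $b_s\le a_s$. Call a cell a *crossing* if it lies on at least two lines of $\Lambda$. Let $\Theta'_\ell$ be the sum of $b_s$ over the sites of $\ell$ that are not crossings. Then
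$$
|\Theta'_\ell-\Theta_\ell|\le \frac CN\Big(1+\sum_{k\in\Lambda}n_k\Big).
$$

As a reference measure, draw $n_\ell$ from $\pi_{\Theta'_\ell}$ independently for $\ell\in\Lambda$. Place these particles independently on the non-crossing sites of $\ell$, with probabilities $b_s/\Theta'_\ell$. The true conditional weight differs from the reference in two ways:

1. A crossing can be occupied. There are $O(1)$ crossings, each with activity $O(N^{-1})$.
2. A pair of particles on the same site carries a factor $0$, and a pair sharing a line outside $\Lambda$ carries a factor $x$. Each site has $O(1)$ such partners.

Call either occurrence a defect. The reference factorial moments are bounded by products of the $b_s$. Hence single defects have total relative weight $O(N^{-1})$, and pairs of distinct defects have total relative weight $O(N^{-2})$.

Write $\bar\chi_\ell=\pi_{\Theta'_\ell}[\chi_\ell]$ and expand to first order in the defects. Up to a normalizing factor $1+O(N^{-1})$, the conditional average is
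$$
\prod_\Lambda\bar\chi_\ell
+\sum_{\text{crossings }c}b_c\prod_{\ell\ni c}\pi_{\Theta'_\ell}[x^n\chi_\ell(n+1)]\prod_{\ell\not\ni c}\bar\chi_\ell
+\sum_{|\Lambda'|\le2}O(N^{-1})\prod_{\Lambda\setminus\Lambda'}\bar\chi_\ell+O(N^{-2}). \tag{17}
$$
All products are over lines of $\Lambda$. The third term uses the fact that a pair defect involves at most two of these lines.

Let $\bar\theta_\ell=\langle\Theta_\ell\rangle$. Equations (16) and (17) prove (a) with $\bar\theta_\ell$ in place of $\theta_\ell$. Insert this version of (a) into the definition of $\bar\theta_\ell$ and use Eq. (12). The vector $v_\ell=\xi_\ell(\bar\theta_\ell-\theta_\ell)$ then satisfies
$$
(I+t\mathsf Kq)v=O(\|v\|_\infty^2+N^{-1/2}).
$$
Lemma 1 gives $\|v\|_\infty\le C(\|v\|_\infty^2+N^{-1/2})$. Since $v$ is continuous in $t$ and vanishes at $t=0$, we conclude that $\|v\|_\infty=O(N^{-1/2})$. This proves (a).

For centered $\chi_\ell$ we now have $\|\bar\chi_\ell\|_4=O(N^{-1/2})$. If $|\Lambda|\ge3$, Hölder's inequality shows that every term of Eq. (17) averages to $O(N^{-3/2})$, except possibly the term from a crossing common to all the lines. This proves (b).

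In case (c), part (a) gives $\langle b_c\rangle=tz\prod_{\ell\ni c,\,\ell\notin\Lambda}\xi_\ell+O(N^{-3/2})$. Equation (7) gives $\pi_\ell[x^n\delta_\ell(n+1)]=-q_\ell\xi_\ell$. Together these prove (c). ∎

Next we need pair correlations. Let $\Gamma_{\ell k}=\langle\delta_\ell\delta_k\rangle$ for $\ell\ne k$, and set $\Gamma_{\ell\ell}=0$. By Lemma 2(a), $\Gamma_{\ell k}=O(N^{-1/2})$.

Fix $\ell\neq k$. The Stein equation $\theta_\ell x^nh(n+1)-nh(n)=\delta_\ell(n)$ is solved by $h(0)=0$ and
$$
H(n):=x^nh(n+1)=-\frac1{\theta_\ell\,\pi_\ell(n)}\sum_{j>n}\pi_\ell(j)\,\delta_\ell(j).
$$
The function $h$ is bounded, since $\pi_\ell(j)/\pi_\ell(n)\le(\theta_\ell x^n)^{j-n}/(j-n)!$. Also
$$
\pi_\ell[H]=-\pi_\ell[n\delta_\ell]/\theta_\ell=q_\ell\xi_\ell .
$$
Let $R_\ell$ be the part of the sum defining $\Theta_\ell$ that comes from occupied sites. Equation (13) gives
$$
\Gamma_{\ell k}=\langle(\theta_\ell-\Theta_\ell)H\delta_k\rangle+\langle R_\ell H\delta_k\rangle-\langle r_{c_*}h(n_\ell+1)\nabla_{c_*}\delta_k\rangle . \tag{18}
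$$
Here $c_*$ is the cell common to $\ell$ and $k$. If there is no such cell, terms involving it are absent. We evaluate the three terms in turn.

For the first term, Eq. (12) gives
$$
\Theta_\ell-\theta_\ell=\frac t{\xi_\ell}\sum_{c\in\ell}\rho_c\Big[\prod_{j\ni c,\,j\ne\ell}(1+\delta_j)-1\Big]+O(N^{-1}).
$$
The last error is deterministic, so it contributes $O(N^{-3/2})$ by Lemma 2(a). Write $H$ as $q_\ell\xi_\ell$ plus a centered function, and expand the product. For $c\ne c_*$, Lemma 2(b) disposes of every monomial except $q_\ell\xi_\ell\delta_j\delta_k$. For $c=c_*$, Lemma 2(a) leaves only $q_\ell\xi_\ell\delta_k^2$. The first term is therefore
$$
-tq_\ell\big\{(\mathsf K\Gamma)_{\ell k}+\mathsf K_{\ell k}\,\pi_k[\delta_k^2]\big\}+O(N^{-3/2}).
$$

For the second term, apply Eq. (13) to each summand of $R_\ell$. This produces a factor $a_s^2$, and $\sum_{s\in\ell}a_s^2=O(N^{-1})$. For $s\ne c_*$, the remaining average is $O(N^{-1/2})$ by Lemma 2(a), since $\delta_k$ is centered. The site $c_*$ contributes $O(N^{-2})$. So the second term is $O(N^{-3/2})$.

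By Lemma 2(a), the third term, including its sign, equals
$$
-tq_\ell\mathsf K_{\ell k}(x-1)\,\pi_k[x^{2n}]/\xi_k^2+O(N^{-3/2}).
$$

Equation (7) shows that $\pi_k[\delta_k^2]+(x-1)\pi_k[x^{2n}]/\xi_k^2=-q_k$. Thus
$$
(I+tq\mathsf K)\,\Gamma=t\,q\mathsf Kq+\mathsf R,
$$
where $\mathsf R$ has off-diagonal entries $O(N^{-3/2})$ and diagonal entries $O(N^{-1/2})$.

By Lemma 1, the matrix $\mathsf K(I+tq\mathsf K)^{-1}=(I+t\mathsf Kq)^{-1}\mathsf K$ has entries $O(N^{-1})$. Using $\operatorname{tr}\mathsf Kq=0$, we obtain
$$
\operatorname{tr}\mathsf K\Gamma=-\frac d{dt}\ln\det(I+t\mathsf Kq)+O(N^{-1/2}). \tag{19}
$$

### C. Grand partition function

Differentiating along the interpolation gives
$$
\frac d{dt}\ln\Xi_t=\sum_c\rho_c\Big\langle(1-\eta_c)\prod_{\ell\ni c}(1+\delta_\ell)\Big\rangle-\sum_\ell m_\ell\langle1+\delta_\ell\rangle+O(N^{-1}).
$$
Expand the product, keeping the term with $\eta_c$ separate.

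- The terms linear in $\delta$ cancel up to $O(N^{-1/2})$, by Eq. (12) and Lemma 2(a).
- The quadratic terms sum to $\frac12\operatorname{tr}\mathsf K\Gamma$.
- By Lemma 2(c), the cubic and quartic terms give $t\sum_c\rho_c^2[e_4(q)-e_3(q)]+O(N^{-1/2})$.
- By Eqs. (7) and (13) and Lemma 2(a), the term with $\eta_c$ gives $-t\sum_c\rho_c^2\prod_{\ell\ni c}(1-q_\ell)+O(N^{-1/2})$.

Integrating over $t$ and using Eq. (19), we find
$$
\begin{aligned}
\ln\Xi_1={}&\sum_c\rho_c+\sum_\ell[\ln g(\theta_\ell)-m_\ell]-\tfrac12\ln\det(I+\mathsf Kq)\\
&-\tfrac12\sum_c\rho_c^2[1-e_1(q)+e_2(q)]+O(N^{-1/2}).
\end{aligned}\tag{20}
$$

The first two sums equal $N\psi+o(1)$. To see this, note that they consist of midpoint sums and, for the diagonals, trapezoidal sums whose endpoint values vanish. For either rule, $N$ times the quadrature error of a function $F$ is at most $\|F'\|_1$, and it tends to zero for smooth $F$. It therefore tends to zero uniformly on compact subsets of $W^{1,1}$. Our integrands, including the sections $Y\mapsto\rho(X,Y)$, form such a subset, because they depend continuously in $W^{1,1}$ on $\lambda$, $\beta$ and $X$.

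The determinant retains the checkerboard structure, since two diagonals can share a cell only if they have the same color. Treat black and white diagonals as separate families. Then $\mathsf K$ discretizes an operator on six intervals with a bounded, piecewise continuous kernel, and it converges to that operator in Hilbert–Schmidt norm. The limit splits into a part even under exchange of colors, which is $K$, and an odd part, which is $K'$.

Since $\operatorname{tr}\mathsf Kq=0$ and $\det_2$ is continuous in Hilbert–Schmidt norm,
$$
\det(I+\mathsf Kq)\to\det{}_2(I+Kq)\,\det{}_2(I+K'q).
$$
The limit is positive, because $I+\sqrt q\,\mathsf K\sqrt q\succeq c_0$ and the Hilbert–Schmidt norms are bounded. We have shown that, locally uniformly and with $D$ continuous and positive,
$$
\Xi_1=[D(\lambda,\beta)+o(1)]\,e^{N\psi(\lambda,\beta)}. \tag{21}
$$

### D. Specific heat convergence

Take $t=1$ and $\lambda=\lambda(\beta)$. Let $\mathcal N$ be the number of queens, with law $P$. The limits below hold along any sequence $\beta_N\to\beta\in(0,\infty)$, which gives local uniformity.

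Applying Eq. (21) at $\lambda e^{a/\sqrt N}$ gives
$$
\langle e^{a(\mathcal N-N)/\sqrt N}\rangle\to e^{\sigma^2a^2/2}\qquad\text{for all real }a .
$$
So $(\mathcal N-N)/\sqrt N$ is asymptotically Gaussian and has bounded second moment.

We need the local version of this limit. Let $W=\sum_cr_c$. Then $\langle W\rangle=\langle\mathcal N\rangle$ and $|\nabla_cW|\le4\lambda$. By Eq. (15), $U=W-\mathcal N-1$ satisfies $\langle U^2\rangle=O(N)$. Equation (13) gives
$$
(k+1)[P(k+1)-P(k)]=\langle U\,\mathbf 1_{\mathcal N=k}\rangle .
$$
Summing and applying the Cauchy–Schwarz inequality shows that
$$
\sqrt N\,|P(k)-P(N)|\le C\sqrt\epsilon+o(1)\qquad\text{for }N\le k\le N+\epsilon\sqrt N .
$$
Average over this window, use the Gaussian limit, and let $\epsilon\to0$. This gives $\sqrt N\,P(N)\to(2\pi\sigma^2)^{-1/2}$. Since $Z_N=z^{-N}\Xi_1P(N)$, Eq. (4) follows.

In the canonical ensemble, Eq. (4) and the continuity of $D/\sigma$ give
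$$
\big\langle e^{a(E-Nu)/\sqrt N}\big\rangle=e^{-au\sqrt N}\,\frac{Z_N(\beta-a/\sqrt N)}{Z_N(\beta)}\longrightarrow e^{\phi''a^2/2}
$$
for every real $a$. This proves the central limit theorem with convergence of all moments. In particular, $C_v/N\to\beta^2\phi''$ uniformly on compact subsets of $(0,\infty)$.

Equation (22) below shows that both $C_v/N$ and its limit are $O(\beta)$ at high temperature. The convergence is therefore uniform for $T\ge T_0$, which completes the proof of Theorem 1.

As a check on the prefactor, expand formally at $\beta=0$. To first order, $q=\beta$, $\sigma^2=1-10\beta/3$, and both determinants equal $1$. Hence $\ln(D/\sigma)=-\frac12+\frac{11}3\beta$. This agrees with $\binom{N^2}N\sim e^{-1/2}(Ne)^N/\sqrt{2\pi N}$ and with the exact energy [7]
$$
\langle E\rangle_{\beta=0}=\frac{(5N-1)(N-1)}{3(N+1)}=\frac{5N-11}3+O(N^{-1}).
$$

## V. THERMODYNAMIC INTEGRATION

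The mean energy decreases with $\beta$ and is at most $5N/3$ at $\beta=0$. Hence $0\le u\le5/3$ and $1-5\beta/3\le\phi\le1$. The reduced entropy $\phi+\beta u$ therefore tends to $1$ as $\beta\to0$. By Eq. (5), it tends to $-\gamma$ as $\beta\to\infty$. Its derivative is $-\beta\phi''$, so
$$
\int_0^\infty c(T)\frac{dT}T=\int_0^\infty\beta\phi''\,d\beta=1+\gamma .
$$

On a finite board with $N\ge4$, Simkin's theorem gives
$$
\int_0^\infty\frac{C_v}{N}\frac{dT}T=\frac1N\ln\frac{\binom{N^2}N}{Q(N)}\longrightarrow1+\gamma .
$$
The integrands are nonnegative and converge pointwise, and their integrals converge to the integral of the limit. Scheffé's lemma gives the second part of Eq. (6), completing the proof of Theorem 2.

Equation (5) refines the picture in Ref. [7], which attributed the peak to excitations across the finite energy gap. The activation energy is in fact half that gap. The reason is that a doubly occupied row comes with an empty row, and both can be placed anywhere on the board. The two defects share the cost of one attack, so each has density of order $e^{-\beta/2}$. The same holds for columns.

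The leading term of $c(T)$ peaks at $T=1/4$, with height $8\sqrt{2A}\,e^{-2}\approx1.53\sqrt A$. Reference [7] reports a peak at $T\approx0.235$ with height $1.63$. This comparison is only indicative, since we have not bounded the remainder numerically.

The entropy below a cutoff temperature is
$$
\int_0^Tc(T')\frac{dT'}{T'}=\sqrt{2A}\,(2+\beta)\,e^{-\beta/2}+O(\beta e^{-\beta}).
$$
At the cutoff $T=0.05$ used in Ref. [7], the leading term is at least $1.4\times10^{-3}$. In the limit $N\to\infty$ it must be included to obtain $\gamma$ to three decimals.

## VI. RELAXATION OF THE MONTE CARLO DYNAMICS

We first treat the heat-bath chain, which removes a uniformly chosen queen and reinserts it according to the conditional Gibbs law. The argument follows the treatment of independent sets by Alev and Lau [17].

Fix a set $\omega$ of $j\le N-2$ queens. Its *link* is the graph on the vacant cells in which an edge is weighted by the probability, given $\omega$, that both ends are occupied. Let $\epsilon_j$ be the largest second eigenvalue of the random walk on such a link. All links here are connected. We use two known results.

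- If $\epsilon_{N-2}\le\epsilon\le1/N$, then every $\epsilon_j$ is at most $\epsilon/[1-(N-2)\epsilon]$ (Oppenheim [18]).
- The heat-bath gap is at least $N^{-1}\prod_{j=0}^{N-2}(1-\epsilon_j)$ (Alev and Lau [17]).

For $|\omega|\le N-1$, put $d_c=\sum_{\ell\ni c}n_\ell(\omega)$ and $w_c=x^{d_c}\le1$. The mean of $d_c$ over the board is at most $4$. For $N\ge32x^{-5}$, Jensen's inequality gives
$$
\sum_{c\notin\omega}w_c-1\ge N^2x^4-N\ge N^2x^4/2 .
$$

When $|\omega|=N-2$, the link has weight matrix $w_cw_{c'}(1-f_{cc'})$. By Eq. (14), this matrix is at most $ww^{\mathsf T}+3\operatorname{diag}(w_c^2)$. The degree of $c$ is at least $w_cN^2x^5/2$. Since $ww^{\mathsf T}$ has rank one,
$$
\epsilon_{N-2}\le\frac6{N^2x^5}\le\frac3{16N}.
$$
Thus every $\epsilon_j$ is at most $1/(4N)$, and the heat-bath gap is at least $1/(2N)$.

Now consider a move from $\omega+c$ to $\omega+c'$. Its Metropolis probability is at least $w_{c'}/N^3$. Its heat-bath probability is at most $2w_{c'}/(N^3x^4)$. Comparing Dirichlet forms, the Metropolis gap is at least $x^4/(4N)$ per proposal. This proves Theorem 3.

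The heat-bath gap also gives $\operatorname{Var}E\le2N\langle\operatorname{Var}(E\mid\omega)\rangle$, where $\omega$ is obtained by removing a random queen. Since $\beta d\,e^{-\beta d}\le1/e$,
$$
\beta^2\operatorname{Var}(E\mid\omega)\le\frac{\sum_{c\notin\omega}\beta^2d_c^2w_c}{\sum_{c\notin\omega}w_c}\le\frac{8\beta}{e\,x^4}.
$$
Hence, for $N\ge32e^{5\beta}$,
$$
C_v/N\le6\beta e^{4\beta}, \tag{22}
$$
which is the bound used in Sec. IV D.

## VII. CONCLUSIONS

The limiting specific heat seen in simulations of the $N$-queens lattice gas is $\beta^2\phi''(\beta)$, with $\phi$ given by Eqs. (1) and (2). It is analytic at every positive temperature, so the model has no phase transition. The curve is activated with half the excitation gap, and it carries total entropy $1+\gamma$. Simkin's theorem enters only through the zero-temperature endpoint.

We have not improved the numerical bounds on $\gamma$ of Ref. [4], and no simulations were used. Our pointwise estimates also do not cover a joint limit $T\to0$, $N\to\infty$, where we have only the integrated bound in Eq. (6). The defect density suggests a crossover to the ground states when $Ne^{-1/2T}$ is of order one. Determining its scaling function, and the rate of convergence in Eq. (4), are natural next problems.
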